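\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Se}{\mathsf{S}}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
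\newtheorem{defn}[subsubsection]{Definition}

\begin{document}

\title[Morphisms between general stable objects]{Morphisms between general stable objects in Kuznetsov components of Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all Ext groups between two general semistable objects in the Kuznetsov component of a smooth cubic threefold, a very general quartic double solid, or a very general Gushel--Mukai threefold. In the last two cases the objects are taken in distinguished components of their moduli spaces. At most one of the groups is nonzero, and the phases of the objects determine which one. This is the analogue of Hirschowitz's theorem for vector bundles on curves, and it gives theta divisors for all orthogonal pairs of primitive classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}$ $

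The \emph{Kuznetsov component} $\Ku(X)$ of a Fano threefold $X$ is the orthogonal complement in $D^b(X)$ of a natural collection of exceptional bundles. For several families of Fano threefolds it is the derived category of a curve or of a quiver. For cubic threefolds, quartic double solids and Gushel--Mukai threefolds it is neither, but it still has a good theory of stable objects.

\begin{theorem}[\cite{BLMS,BLMNPS,JLLZ,LLPZ,PPZ,PR,PY}]\label{known}
Let $X$ be a smooth complex cubic threefold, quartic double solid or Gushel--Mukai threefold.
\begin{enumerate}[label=(\arabic*)]
\item Up to the action of $\widetilde{\mathrm{GL}}{}_2^+(\R)$, there is a unique numerical stability condition $\sigma$ on $\Ku(X)$ whose orbit is preserved by the Serre functor.
\item For each nonzero numerical class $v$, the $\sigma$-semistable objects of class $v$ have a nonempty proper good moduli space $M(v)$.
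\item If $X$ is a cubic threefold, then every $M(v)$ is irreducible.
\end{enumerate}
\end{theorem}

Once the moduli spaces are known to be nonempty, one can ask for the groups $\Ext^i(E,F)$ when $E\in M(v)$ and $F\in M(w)$ are general. This is the \emph{weak Brill--Noether problem} for pairs. For sheaves it is also called the \emph{tensor product problem}; see the survey \cite{CHN}. Its solution tells us where the Brill--Noether jumping loci begin. When $\chi(v,w)=0$, it decides whether the theta locus in $M(v)\times M(w)$ is a divisor, which is the first requirement for strange duality.

On a curve the answer is Hirschowitz's theorem \cite{Hir,RT}: for two general vector bundles, either $\Hom$ or $\Ext^1$ vanishes. This is an ingredient in the proof of Lange's conjecture \cite{RT} and in the rationality theorem of King--Schofield \cite{KS}. Schofield \cite{Sch} solved the corresponding problem for quivers, and Coskun--Huizenga--Kopper \cite{CHK} treated the projective plane.

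For the categories of Theorem \ref{known}, the closest earlier work is that of Li--Lin--Pertusi--Zhao \cite{LLPZ}. They introduce the loci of pairs with $\Hom(E,F)\neq0$. On cubic threefolds they bound the dimensions of these loci for certain classes with close phases. To our knowledge, the generic Ext groups have not been determined for arbitrary pairs of classes in any of the three families. We determine them in this paper.

\subsection{Overview of the result}$ $

Set $\delta=1/3$ if $X$ is a cubic threefold and $\delta=1/2$ otherwise. We normalize $\sigma$ as in Lemma \ref{normalization}, so that its central charge satisfies $|Z(v)|^2=-\chi(v,v)$. We write $\phi(E)$ for the phase of a semistable object $E$.

\begin{theorem}\label{main intro}
Let $X$ be a smooth cubic threefold, a very general quartic double solid or a very general Gushel--Mukai threefold. There are irreducible components $M^\circ(v)\subset M(v)$, one for each nonzero class $v$, such that for all $v,w$ and for a general pair $(E,F)\in M^\circ(v)\times M^\circ(w)$ we have
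\[
\dim\Ext^i(E,F)=
\begin{cases}
|\chi(v,w)| & \text{if }\ \delta<\phi(F)+i-\phi(E)<\delta+1,\\
0 & \text{otherwise.}
\end{cases}
\]
For primitive $v$, the space $M(v)$ is smooth of the expected dimension $1-\chi(v,v)$ at a general point of $M^\circ(v)$.
\end{theorem}

\begin{cor}\label{theta intro}
If $v$ and $w$ are primitive and $\chi(v,w)=0$, then the locus of pairs with $\RHom(E,F)\neq0$ is the support of a nonzero effective Cartier divisor on $M^\circ(v)\times M^\circ(w)$.
\end{cor}

For cubic threefolds $M^\circ(v)=M(v)$. By the equivalence in \cite{Kuz04}, the same result holds for prime Fano threefolds of degree $14$. In the other two families $M(v)$ can be reducible, and we make no assertion about its other components. The generality of $X$ is used only through the two properties listed in Proposition \ref{surfaces}(2).

The proofs for curves and quivers factor a general morphism through its image and count parameters. They depend on the vanishing of $\Ext^2$, which fails here. For quartic double solids and Gushel--Mukai threefolds the Serre functor even has the same form as on an Enriques surface. We therefore count parameters only for the smallest classes, whose moduli spaces are surfaces, and reach the other classes by induction.

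The induction runs along the Farey tree, as does the proof of nonemptiness in \cite{LLPZ}. It first reduces the theorem to finding one pair with $\RHom(E,E')=0$ for each orthogonal pair of primitive classes. We take $E$ and $E'$ to be extensions which move in one-parameter families. Then $\RHom(E,E')$ is governed by a rational function $K$ on a product of two curves, and we must show that $K\neq0$. Each step in the Farey tree replaces $K$ by
\[
\Delta(s,s')=K(s,s')K(o,o')-K(s,o')K(o,s')\qquad\text{or by}\qquad \Delta/K,
\]
where $(o,o')$ is a general point. Up to fibers, the poles of the new function are the poles or the zeros of $K$. So the correspondence class of the polar divisor never changes. We use the intermediate Jacobian of $X$ to show that this class is nonzero at the root of the tree. Hence none of the functions is zero.

The function $K$ is a triple Massey product, and it plays the role of the Szeg\H{o} kernel of a curve. The expression $\Delta$ is the determinant which occurs in Fay's trisecant identity \cite{Fay}. For curves, the link between that identity and Massey products is due to Polishchuk \cite{Pol}.

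\section{Stable objects in Kuznetsov components}

\subsection{The Kuznetsov component}$ $

We work over $\C$, with $X$ as in Theorem \ref{main intro}. We speak of the \emph{cubic case} if $X$ is a cubic threefold, and of the \emph{Enriques case} otherwise. Varieties, and in particular curves, are irreducible but need not be complete.

The category $\Ku(X)$ is the right orthogonal of two exceptional bundles. These are $\cO_X$ and the dual tautological rank two bundle if $X$ is a Gushel--Mukai threefold, and $\cO_X$ and $\cO_X(1)$ otherwise. The numerical Grothendieck group $N$ of $\Ku(X)$ has rank two. The Euler form $\chi$ on $N$ is unimodular, and $\chi(v,v)<0$ for $v\neq0$. In the cubic case the Serre functor satisfies $\Se^3\simeq[5]$. In the Enriques case $\chi$ is symmetric and $\Se\simeq\tau[2]$, where $\tau$ is an involution which acts trivially on $N$. See \cite{Kuz04,Kuz09,PPZ} for these facts.

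Put $\zeta=e^{\pi\sqrt{-1}\delta}$, and let $\times$ be the alternating form on $\Z[\zeta]$ with $1\times\zeta=1$.

\begin{lemma}\label{normalization}
We can choose $\sigma$ in its orbit so that the following statements hold.
\begin{enumerate}[label=(\arabic*)]
\item The central charge $Z$ identifies $N$ with $\Z[\zeta]$.
\item $\chi(v,\zeta w)=v\times w$ for all $v,w\in N$.
\item $\Se$ preserves stability and semistability, and raises phases by $1+2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the Enriques case we take $Z$ to be an isometry from $(N,-\chi)$ to $\Z[\sqrt{-1}]$. This gives (1) and (2). Since $\tau$ fixes $Z$, it moves all phases by one even integer. This integer is zero because $\tau$ is an involution.

In the cubic case the action of $\Se$ on $N$ has cube $-1$. It is not $-1$, since $\chi$ is not skew. So $N$ is a free $\Z[\zeta]$-module of rank one, and we can arrange (1) with $\Se$ acting as a rotation. Then $\Se$ moves all phases by a constant, which must be $5/3$. In particular $\Se$ acts as $\zeta^{-1}$. Serre duality gives
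\[
\chi(v,\zeta v)=\chi(\zeta v,\zeta^{-1}v)=\chi(v,\zeta^{-2}v)=-\chi(v,\zeta v).
\]
Thus $\chi(v,\zeta w)$ is alternating and unimodular. The inequality $\chi(1,1)<0$ fixes its sign.
\end{proof}

We keep this normalization throughout. We regard points of $M(v)$ as polystable objects, taken up to even shifts. For primitive $v$ these objects are stable, and there is a universal family because $\chi$ is unimodular. A \emph{unit} is a class of the form $\zeta^j$.

\begin{lemma}\label{range}
Let $E$ and $F$ be semistable with $\Hom(E,F)\neq0$. Then
\[
0\leq\phi(F)-\phi(E)\leq1+2\delta.
\]
If $E$ and $F$ are stable, equality on the left implies $F\simeq E$, and equality on the right implies $F\simeq\Se E$.
\end{lemma}

\begin{proof}
This follows from semistability and the duality $\Hom(E,F)\simeq\Hom(F,\Se E)^\vee$.
\end{proof}

In particular, if $\phi(F)=\phi(E)+\delta$, then $\RHom(E,F)$ lies in degrees $0$ and $1$ and has Euler characteristic zero. It therefore vanishes as soon as $\Hom(E,F)$ does.

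\begin{defn}
A pair $(E,F)$ of semistable objects is \emph{nonspecial} if $\Ext^i(E,F)=0$ for all $i$ which do not satisfy $\delta<\phi(F)+i-\phi(E)<\delta+1$.
\end{defn}

This property is unchanged by shifting either object. It is open in families by semicontinuity. It is also open on $M(v)\times M(w)$, because the map to a good moduli space is closed and every semistable object specializes to its polystable representative.

The next lemma is from \cite[\S2]{LLPZ}. We recall the short proof.

\begin{lemma}\label{stable extension}
Let $A$ and $B$ be stable of classes $a$ and $b$, with $a\times b=1$ and $0<\phi(B)-\phi(A)<1$. If $A\to E\to B$ is a nonsplit exact triangle, then $E$ is stable.
\end{lemma}

\begin{proof}
The Harder--Narasimhan factors of $E$ have phases in $[\phi(A),\phi(B)]$, so their classes lie in $\Z_{\geq0}a+\Z_{\geq0}b$. If $E$ is not semistable, its first factor $B_1$ is thus stable of class $b$. Since $\Hom(B_1,A)=0$, the composite $B_1\to E\to B$ is nonzero. It is then an isomorphism, and the triangle splits. So $E$ is semistable, and it is stable because $a+b$ is primitive.
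\end{proof}

\subsection{Theta divisors of families}$ $

A \emph{family} over a smooth variety $T$ is a perfect complex $\cE$ on $X\times T$ whose derived fibers $E_s$ lie in $\Ku(X)$. It is \emph{constant} if it is pulled back from $X$. For families $\cE$ over $T$ and $\cF$ over $T'$, let $\cH(\cE,\cF)$ be the relative Hom complex on $T\times T'$. It is perfect, with fibers $\RHom(E_s,F_{s'})$.

A generically acyclic perfect complex $\cC$ on a smooth variety has a divisor $\dv\cC$. The multiplicity of a prime divisor $Y$ in it is $\sum_i(-1)^{i+1}\operatorname{length}H^i(\cC)_Y$. Suppose that $\cC\to\cC_1\to\cC_2$ is an exact triangle. Then the determinant of the second map is a rational section of $\det\cC_2\otimes(\det\cC_1)^{-1}$ with divisor $\dv\cC$; see \cite{KM}. In particular $\cO(\dv\cC)\simeq(\det\cC)^{-1}$.

When $\cH(\cE,\cF)$ is generically acyclic, we put
\[
\Theta(\cE,\cF):=\dv\cH(\cE,\cF).
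\]
If the fibers are semistable with $\phi(F_{s'})=\phi(E_s)+\delta$, then $\cH(\cE,\cF)$ is locally represented by a square matrix. In that case $\Theta(\cE,\cF)$ is effective, and its support is the locus where $\Hom(E_s,F_{s'})\neq0$.

\begin{defn}
A prime divisor on a product of two varieties is \emph{horizontal} if it dominates both factors, and \emph{vertical} otherwise. A divisor on a product of two smooth curves is \emph{essential} if it is not linearly equivalent to an integral combination of vertical prime divisors.
\end{defn}

Whether a divisor is essential depends only on its horizontal part. It does not change if we shrink or complete the two curves.

Now let $\cA\to\cE\to\cB$ and $\cA'\to\cE'\to\cB'$ be exact triangles of families over $T$ and $T'$. Assume that $\cH(\cA,\cA')$ and $\cH(\cB,\cB')$ are generically acyclic, and that
\[
U:=\cH(\cA,\cB')\qquad\text{and}\qquad V:=\cH(\cB,\cA')[1]
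\]
are vector bundles. The two triangles give morphisms
\[
U\xleftarrow{\ p\ }\cH(\cA,\cE')\xrightarrow{\ \partial\ }\cH(\cB,\cE')[1]\xleftarrow{\ j\ }V.
\]
The cocones of $p$, $\partial$ and $j$ are $\cH(\cA,\cA')$, $\cH(\cE,\cE')$ and $\cH(\cB,\cB')$ respectively. Hence $p$ and $j$ are isomorphisms at the generic point.

\begin{defn}
The \emph{kernel} of the two triangles is the rational homomorphism $K:=j^{-1}\partial p^{-1}$ from $U$ to $V$.
\end{defn}

\begin{lemma}\label{kernel}
The kernel is compatible with morphisms of triangles, contravariantly in the first triangle and covariantly in the second. The complex $\cH(\cE,\cE')$ is generically acyclic if and only if $K$ is generically invertible. In that case
\[
\Theta(\cE,\cE')=\Theta(\cA,\cA')+\Theta(\cB,\cB')+\dv(\det K).
\]
\end{lemma}

\begin{proof}
The maps $p$, $\partial$ and $j$ are compatible with morphisms of triangles. Moreover $K$ is generically invertible exactly when $\partial$ is. The formula follows by taking divisors in the identity $\det\partial=\det j\cdot\det K\cdot\det p$.
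\end{proof}

\subsection{The Abel--Jacobi map}$ $

Let $J$ be the intermediate Jacobian of $X$. It has dimension $5$ in the cubic case and $10$ in the Enriques case. Fix a line $\ell_0\subset X$. For $E\in D^b(X)$, consider the cycle class $z=c_1(E)^2-2c_2(E)$, which equals $2\ch_2(E)$. Let $\alpha(E)\in J$ be the Abel--Jacobi image of $z-(\deg z)\ell_0$. Then $\alpha$ is additive in exact triangles, and it defines a morphism $T\to J$ for every family over $T$.

Suppose that $T$ is a smooth curve with smooth completion $\overline T$. A family $\cE$ extends to a perfect complex on $X\times\overline T$. The only odd cohomology of $X$ is $H^3$, so the K\"unneth component of the Chern character along $H^1(\overline T)$ is a class
\[
\xi_\cE\in H^3(X,\Q)\otimes H^1(\overline T,\Q),
\]
which is a component of $\ch_2$. Up to sign, $2\xi_\cE$ is the map $H_1(\overline T,\Q)\to H_1(J,\Q)=H^3(X,\Q)$ induced by $\alpha$. We say that $\cE$ \emph{generates} $J$ if this map is surjective. If $J$ is simple, this holds whenever $\alpha$ is nonconstant on $T$.

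\begin{lemma}\label{serre sign}
For $E\in\Ku(X)$, the sum $\alpha(E)+\alpha(\Se E)$ depends only on the numerical class of $E$.
\end{lemma}

\begin{proof}
The object $\Se^{-1}E$ is the left mutation of $E\otimes\omega_X^{-1}[-3]$ through the two exceptional bundles. Its class in $K_0(X)$ is therefore $-[E\otimes\omega_X^{-1}]$ plus a combination of the classes of these bundles, with numerically determined coefficients. Since $\operatorname{Pic}X\simeq\Z$, the difference $\alpha(E\otimes\omega_X^{-1})-\alpha(E)$ is also numerically determined.
\end{proof}

\begin{lemma}\label{essential}
Let $\cE$ and $\cF$ be families over smooth curves $T$ and $T'$ which both generate $J$. If $\cH(\cE,\cF)$ is generically acyclic, then $\Theta(\cE,\cF)$ is essential.
\end{lemma}

\begin{proof}
Extend both complexes over the completed curves. By Grothendieck--Riemann--Roch, the component of $c_1(\cH(\cE,\cF))$ in $H^1(\overline T)\otimes H^1(\overline T{}')$ is $\int_X\xi_\cE\,\xi_\cF$. Up to sign, this is the pullback of the intersection form on $H^3(X,\Q)$ along two surjective maps, so it is nonzero. A combination of vertical divisors has no such component.
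\end{proof}

\subsection{Moduli of objects of unit class}$ $

We collect the classical geometry that we need.

\begin{prop}\label{surfaces}
For every unit $u$, the space $M(u)$ is a smooth irreducible projective surface.
\begin{enumerate}[label=(\arabic*)]
\item In the cubic case, $\alpha$ induces an isomorphism $H_1(M(u),\Q)\simeq H_1(J,\Q)$. The map $(A,B)\mapsto\alpha(A)+\alpha(B)$ on $M(u)\times M(\zeta u)$ is generically finite onto its image.
\item In the Enriques case, $M(u)$ is of general type and $J$ is simple.
\end{enumerate}
\end{prop}

In the Enriques case we regard the first sentence as part of the property of $M(u)$ stated in (2).

\begin{proof}
For a cubic threefold or a quartic double solid, the map $\ell\mapsto I_\ell$ identifies the Hilbert scheme of lines with $M([I_\ell])$, and $[I_\ell]$ is a unit \cite[Theorem 1.1]{PY}.

In the cubic case, $\alpha$ is $-2$ times the usual Abel--Jacobi map on this surface. Clemens and Griffiths \cite{CG} show that the surface is smooth and irreducible, that its Albanese variety is $J$, and that its difference map is generically finite onto a theta divisor. The functor $\Se^{-1}[2]$ identifies $M(u)$ with $M(\zeta u)$. By Lemma \ref{serre sign} it changes $\alpha$ into $-\alpha$, up to translation. This proves (1).

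For a general quartic double solid, the surface of lines is smooth, irreducible and of general type \cite{Wel}. The rotation functor preserves the orbit of $\sigma$, and its square is $\Se^{-1}[3]$ \cite[\S5]{PY}. It therefore permutes the four spaces $M(u)$ transitively.

For a general Gushel--Mukai threefold, each $M(u)$ is either the minimal model of the surface of conics or the moduli space of stable rank two sheaves with $c_1=1$, $c_2=5$ and $c_3=0$ \cite{JLLZ}. Both are smooth irreducible projective surfaces of general type \cite{DIM}; see also \cite[Theorem 1.3]{PPZ}. For very general $X$ we have $\operatorname{End}J=\Z$ \cite[\S7]{DIM}.

For quartic double solids, simplicity follows from the usual monodromy argument. Consider the family $y^2=f$ over the space of nonsingular quartic forms $f$. The discriminant is irreducible, so the monodromy group on $H^3$ is generated by the transvections in one orbit of vanishing cycles. The loop $e^{\sqrt{-1}t}f$ acts as $-1$. Hence there are no invariants, and the vanishing cycles span $H^3$. The monodromy is then Zariski dense in the symplectic group \cite[\S4.4]{Del}, so $\operatorname{End}J=\Z$ for very general $f$.
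\end{proof}

Subvarieties $Y_1$ and $Y_2$ of a simple abelian variety $J$ satisfy
\begin{equation}\label{sum}
\dim(Y_1-Y_2)=\min(\dim Y_1+\dim Y_2,\ \dim J);
\end{equation}
see \cite[\S2]{Deb}.

\begin{lemma}\label{finite}
For every unit $u$, the map $\alpha\colon M(u)\to J$ is generically finite onto its image.
\end{lemma}

\begin{proof}
In the cubic case this follows from Proposition \ref{surfaces}(1). In the Enriques case, a general point of $M(u)$ lies on no complete curve of canonical degree zero, since the canonical class is big. So it suffices to show that every curve contracted by $\alpha$ has canonical degree zero.

Let $\Gamma$ be the normalization of such a curve, $g$ its genus, and $\cA$ the pullback of the universal family. For $A\in M(u)$ we have $\dim\Ext^1(A,A)=2$ and $\chi(A,A)=-1$, so $\Ext^2(A,A)=0$. Hence the canonical degree of $\Gamma$ is the degree of the complex on $\Gamma$ with fibers $\RHom(A_s,A_s)$.

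Since $\xi_\cA=0$, we can write $\ch\cA=\ch(u)+e\cdot[\mathrm{pt}]$ with $e\in H^{\mathrm{even}}(X,\Q)$. By Grothendieck--Riemann--Roch, the degree in question is $\chi(u,e)-\chi(e,u)$. The class $e+(1-g)\ch(u)$ is the Chern character of the direct image of $\cA$ on $X$, and this direct image lies in $\Ku(X)$. As $\chi$ is symmetric on $N$, the degree is zero.
\end{proof}

Whenever we compare objects of classes $u$, $\zeta u$ and $\zeta^2u$, we choose their shifts so that the phases increase in steps of $\delta$.

\begin{prop}\label{unit theta}
For every unit $u$, the locus
\[
W_u:=\{(A,C)\in M(u)\times M(\zeta u):\Hom(A,C)\neq0\}
\]
is a divisor with at least one horizontal component.
\end{prop}

\begin{proof}
Suppose that $W_u$ is the whole product. Over a dense open subset, choose a family of nonzero maps $A\to C$. By Lemma \ref{stable extension}, their cones $Q$ are stable of class $(\zeta-1)u$. They satisfy $\alpha(Q)=\alpha(C)-\alpha(A)$.

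In the cubic case $(\zeta-1)u=\zeta^2u$, so the objects $Q$ lie on a surface. On the other hand, the points $\alpha(Q)$ are dense in a translate of $-(Y+Y)$, where $Y=\alpha(M(u))$. If $Y+Y$ were a surface, then $Y$ would be a translate of an abelian surface. This contradicts Proposition \ref{surfaces}(1).

In the Enriques case the points $\alpha(Q)$ form a four-dimensional set, by Lemma \ref{finite} and \eqref{sum}. Hence the objects $Q$ sweep out a four-dimensional subset of their moduli space. By Lemma \ref{serre sign}, an isomorphism $Q\simeq\tau Q$ confines $\alpha(Q)$ to a finite set. A general $Q$ therefore has $\Ext^2(Q,Q)=0$. Its tangent space then has dimension $1-\chi(Q,Q)=3$, a contradiction.

So $W_u$ is a proper subset, locally defined by one determinant. Over general members of very ample linear systems on the two surfaces, the universal families generate $J$. This follows from the Lefschetz theorem in the cubic case and from simplicity in the Enriques case. By Lemma \ref{essential}, the restriction of $W_u$ to the product of these curves has a horizontal component. Hence so does $W_u$.
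\end{proof}

\section{Morphisms between general objects}

\subsection{The main theorem and primary reductions}$ $

We first define the families of objects to which the theorem applies.

A \emph{Farey pair} is a pair of classes $(a,b)$ with $a\times b=1$, both of which lie in $\Z_{\geq0}u+\Z_{\geq0}\zeta u$ for some unit $u$. The pairs $(u,\zeta u)$ are called \emph{initial}. For objects $A$ and $B$ whose classes form a Farey pair, we choose the shifts so that $0<\phi(B)-\phi(A)\leq\delta$. The \emph{height} of $mu+n\zeta u$, where $m,n\geq0$, is $h:=m+n$.

We use three elementary facts.
\begin{itemize}
\item Every Farey pair is obtained from an initial one by a sequence of moves $(a,b)\mapsto(a,a+b)$ and $(a,b)\mapsto(a+b,b)$.
\item Every primitive class which is not a unit equals $a+b$ for a unique Farey pair $(a,b)$.
\item In the open cone spanned by a Farey pair $(a,b)$, the class $a+b$ is the unique class of least height.
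\end{itemize}

\begin{defn}\label{principal}
We define irreducible closed subsets $P(v)\subset M(v)$ for primitive $v$ by induction on the height. For a unit $u$ we set $P(u):=M(u)$.

For a Farey pair $(a,b)$ we put $D(a,b):=P(a)\times P(b)$, with one exception. If the pair is initial and we are in the Enriques case, we take $D(a,b)$ to be a horizontal component of the divisor
\[
\{(A,B):\Ext^1(B,A)\neq0\}=\{(A,B):(A,\tau B)\in W_a\}.
\]
Such a component exists by Proposition \ref{unit theta}. We choose these components compatibly with the shift $[1]$.

Let $D^\circ(a,b)\subset D(a,b)$ be the open subset where all the groups $\Ext^i(B,A)$ have their minimal dimensions. We define $P(a+b)$ as the closure of the set of middle terms of nonsplit triangles $A\to E\to B$ with $(A,B)\in D^\circ(a,b)$.

Finally, for primitive $v$ and $m>1$, we let $P(mv)$ be the closure of the set of direct sums of $m$ members of $P(v)$.
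\end{defn}

Apart from the exceptional case we have $\chi(b,a)<0$. So in all cases the spaces $\Ext^1(B,A)$ form a vector bundle of positive rank on $D^\circ(a,b)$. By Lemma \ref{stable extension}, $P(a+b)$ is then a nonempty irreducible subset of $M(a+b)$. By construction $D(a,b)$ dominates $P(a)$ and $P(b)$, and $P(-v)=P(v)[1]$.

By Lemma \ref{range}, the complex $\RHom(B,A)$ lies in degrees $1$ and $2$. Therefore
\begin{equation}\label{membership}
(A,B)\in D(a,b)\ \text{ and }\ \Ext^2(B,A)=0\quad\Longrightarrow\quad(A,B)\in D^\circ(a,b).
\end{equation}

\begin{theorem}\label{main}
For all nonzero classes $v$ and $w$, a general pair in $P(v)\times P(w)$ is nonspecial.
\end{theorem}

\begin{prop}
Theorem \ref{main} implies Theorem \ref{main intro}.
\end{prop}

\begin{proof}
Take $M^\circ(v)$ to be a component which contains $P(v)$. Nonspeciality is open, and a nonspecial pair has at most one nonzero Ext group. This gives the formula.

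For the last assertion, it suffices to show that $\Ext^2(E,E)=0$ for general $E\in P(v)$ when $v$ is primitive. In the cubic case this follows from Lemma \ref{range}. In the Enriques case we must exclude $E\simeq\tau E$. By Lemma \ref{serre sign} it is enough that $\alpha$ be nonconstant on a dense open subset of $P(v)$. For units this is Lemma \ref{finite}. It follows for $v=a+b$ by induction: we have $\alpha(E)=\alpha(A)+\alpha(B)$, and $\alpha(A)$ is nonconstant on a general fiber of $D(a,b)\to P(b)$. In the exceptional case the latter statement holds because the fiber contains a curve through a general point of $M(a)$.
\end{proof}

\begin{prop}\label{reduction}
To prove Theorem \ref{main}, it suffices to find, for every Farey pair $(a,b)$, objects $E\in P(a+b)$ and $E'\in P(\zeta a+\zeta b)$ with $\RHom(E,E')=0$.
\end{prop}

\begin{proof}
By taking direct sums we reduce to primitive classes. We show that a general pair $(E,F)\in P(v)\times P(\zeta w)$ is nonspecial, by induction on $h(v)+h(w)$. By openness and irreducibility, one nonspecial pair is enough.

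If $w=\pm v$, we use Proposition \ref{unit theta} when $v$ is a unit, and the hypothesis otherwise. Assume from now on that $w\neq\pm v$.

If $v$ and $w$ are units, we can shift $F$ so that $\phi(F)-\phi(E)$ is $0$ or $2\delta$. A general $F$ is not a shift of $E$ or of $\Se E$. By Lemma \ref{range}, only $\Ext^1(E,F)$ can be nonzero in the first case, and only $\Hom(E,F)$ in the second. So the pair is nonspecial.

Suppose next that $v$ is not a unit and $h(v)\geq h(w)$. Write $v=a+b$ for a Farey pair $(a,b)$. Neither $w$ nor $-w$ lies in the open cone spanned by $a$ and $b$. Choose general $F\in P(\zeta w)$ and $(A,B)\in D^\circ(a,b)$, and a nonsplit triangle $A\to E\to B$. By induction $(A,F)$ and $(B,F)$ are nonspecial.

Put $\theta=\phi(F)-\delta$, which is a phase of $w$. The open interval from $\phi(A)$ to $\phi(B)$ does not meet $\theta+\Z$. So for some integer $n$ we have
\[
\theta+n-1\leq\phi(A)<\phi(E)<\phi(B)\leq\theta+n.
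\]
Then $\Ext^i(A,F)=\Ext^i(B,F)=0$ for all $i\neq n$. The same holds for $\Ext^i(E,F)$, so $(E,F)$ is nonspecial.

If $h(w)>h(v)$, we write $w=a+b$ and take $F$ to be an extension over a general point of $D^\circ(\zeta a,\zeta b)$. The open interval between the phases of its two factors does not meet $\phi(E)+\delta+\Z$, and we conclude in the same way.
\end{proof}

\subsection{Formulation of the key statement}$ $

The hypothesis of Proposition \ref{reduction} is too weak to pass from one Farey pair to the next. We strengthen it as follows.

\begin{defn}\label{seed}
Let $(a,b)$ be a Farey pair. Consider smooth curves $T$ and $T'$, and exact triangles of families
\[
\cA\to\cE\to\cB\quad\text{over }T,\qquad\qquad\cA'\to\cE'\to\cB'\quad\text{over }T',
\]
with the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{s1} For all $(s,s')$ we have $(A_s,B_s)\in D^\circ(a,b)$ and $(A'_{s'},B'_{s'})\in D^\circ(\zeta a,\zeta b)$, with $\phi(A'_{s'})=\phi(A_s)+\delta$.
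\item\label{s2} For all $(s,s')$ we have $\RHom(A_s,B'_{s'})\simeq\C$ and $\RHom(B_s,A'_{s'})\simeq\C[-1]$.
\item\label{s3} The complexes $\cH(\cA,\cA')$, $\cH(\cB,\cB')$ and $\cH(\cE,\cE')$ are generically acyclic.
\item\label{s4} The negative part of the divisor $\Theta(\cE,\cE')-\Theta(\cA,\cA')-\Theta(\cB,\cB')$ is essential.
\end{enumerate}
These data form a \emph{left seed} if they also satisfy (L) below, and a \emph{right seed} if they also satisfy (R).
\begin{enumerate}
\item[(L)] The families $\cB$ and $\cB'$ are constant, and $\Ext^2(E_t,A_s)=\Ext^2(E'_{t'},A'_{s'})=0$ for general $(s,t)\in T^2$ and $(s',t')\in T'^2$.
\item[(R)] The families $\cA$ and $\cA'$ are constant, and $\Ext^2(B_s,E_t)=\Ext^2(B'_{s'},E'_{t'})=0$ for general $(s,t)\in T^2$ and $(s',t')\in T'^2$.
\end{enumerate}
The \emph{moving factors} are $\cA,\cA'$ for a left seed and $\cB,\cB'$ for a right seed.
\end{defn}

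\begin{prop}\label{key}
Every Farey pair has a left seed and a right seed.
\end{prop}

Before proving this, we record what a seed provides.

\begin{lemma}\label{seed properties}
After shrinking $T$ and $T'$, a left or right seed for $(a,b)$ has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item We have $E_s\in P(a+b)$ and $E'_{s'}\in P(\zeta a+\zeta b)$ for all $(s,s')$.
\item The kernel $K$ is a nonzero rational function on $T\times T'$. Its divisor of zeros and its divisor of poles are both essential.
\item If $\cF$ is $\cE$, $\cE'$ or a moving factor, then $\Ext^2(F_s,F_t)=0$ for general $(s,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\chi(A_s,E'_{s'})=1$ and $\chi(E_s,A'_{s'})=-1$. So neither triangle can split at a point where $\RHom(E_s,E'_{s'})=0$. This gives (1).

Each of the line bundles $U$ and $V$ involves one constant family, so it is pulled back from $T$ or $T'$. We shrink the curves and trivialize these bundles on them. Then $K$ is a rational function, and by Lemma \ref{kernel} its divisor is the one in \ref{s4}. Its divisor of zeros is linearly equivalent to its divisor of poles. This gives (2).

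By (2), both $\Theta(\cE,\cE')$ and the theta divisor of the two moving factors have horizontal components. Hence the fibers of $\cF$ are not all isomorphic. By Lemma \ref{range}, the group $\Ext^2(F_s,F_t)$ vanishes unless we are in the Enriques case and $F_t\simeq\tau F_s$. This gives (3).
\end{proof}

\begin{prop}
Proposition \ref{key} implies Theorem \ref{main} and Corollary \ref{theta intro}.
\end{prop}

\begin{proof}
Condition \ref{s3} and Lemma \ref{seed properties}(1) give the hypothesis of Proposition \ref{reduction}, and hence the theorem.

In the corollary we have $w=\pm\zeta v$, and we may assume $w=\zeta v$. The relative Hom complex of the universal families is locally a square matrix. Its determinant is not identically zero by the theorem. It vanishes somewhere by Proposition \ref{unit theta} if $v$ is a unit, and by Lemma \ref{seed properties}(2) otherwise.
\end{proof}

\subsection{Reduction to initial pairs}$ $

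The next result reduces Proposition \ref{key} to the case of initial pairs.

\begin{prop}\label{mutation}
Let $(a,b)$ be a Farey pair.
\begin{enumerate}[label=(\arabic*)]
\item If $(a,b)$ has a left seed, then $(a,a+b)$ has a left seed and a right seed.
\item If $(a,b)$ has a right seed, then $(a+b,b)$ has a left seed and a right seed.
\end{enumerate}
\end{prop}

\begin{proof}
Take a left seed as in Lemma \ref{seed properties}, with constant quotients $B$ and $B'$. Fix a general point $(o,o')\in T\times T'$. We use the same symbol for an object and for the constant family that it defines. The extension classes of $\cE$ and $E_o$, and those of $\cE'$ and $E'_{o'}$, define triangles
\begin{equation}\label{doubled}
\cA\oplus A_o\to\cG\to B,\qquad\qquad\cA'\oplus A'_{o'}\to\cG'\to B'.
\end{equation}
By the octahedral axiom we also have triangles
\begin{align}
\cA\to\cG&\to E_o, & \cA'\to\cG'&\to E'_{o'},\label{new left}\\
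A_o\to\cG&\to\cE, & A'_{o'}\to\cG'&\to\cE'.\label{new right}
\end{align}
We claim that, after shrinking the curves, \eqref{new left} is a left seed and \eqref{new right} is a right seed for $(a,a+b)$.

We begin with \ref{s3} and \ref{s4}. As $(o,o')$ is general, we have
\[
\RHom(A_o,A'_{o'})=\RHom(E_o,E'_{o'})=0.
\]
After shrinking, we also have
\begin{equation}\label{cross}
\RHom(A_s,A'_{o'})=\RHom(A_o,A'_{s'})=0\qquad\text{for all }(s,s').
\end{equation}
So Lemma \ref{kernel} applies to \eqref{doubled}, whose kernel is a $2\times2$ matrix. The first triangle in \eqref{doubled} maps to the triangles of $\cE$ and of $E_o$, by a projection on the first term and the identity on $B$. The second triangle has similar maps. By the compatibility in Lemma \ref{kernel}, the four entries of the matrix are the kernels of the four resulting pairs of triangles. Its determinant is therefore
\[
\Delta(s,s')=K(s,s')K(o,o')-K(s,o')K(o,s').
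\]

Here $K(o,o')$ is a nonzero constant. The product $K(s,o')K(o,s')$ is a nonzero function with only vertical zeros and poles. It follows that $\Delta$ has the same horizontal poles as $K$, with the same multiplicities. In particular $\Delta\neq0$. Likewise, the horizontal poles of
\[
\frac{\Delta(s,s')}{K(s,s')}=K(o,o')-\frac{K(s,o')K(o,s')}{K(s,s')}
\]
are the horizontal zeros of $K$, with the same multiplicities.

By Lemma \ref{kernel}, the complex $\cH(\cG,\cG')$ is generically acyclic, and
\[
\Theta(\cG,\cG')-\Theta(\cA,\cA')=\dv\Delta,\qquad\qquad
\Theta(\cG,\cG')-\Theta(\cE,\cE')=\dv(\Delta/K).
\]
These are the divisors which occur in \ref{s4} for \eqref{new left} and \eqref{new right}. Their negative parts are essential by Lemma \ref{seed properties}(2). This proves \ref{s3} and \ref{s4}.

Condition \ref{s2} follows from \eqref{cross}, which gives
\begin{align*}
\RHom(A_s,E'_{o'})&\simeq\RHom(A_s,B'), & \RHom(E_o,A'_{s'})&\simeq\RHom(B,A'_{s'}),\\
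\RHom(A_o,E'_{s'})&\simeq\RHom(A_o,B'), & \RHom(E_s,A'_{o'})&\simeq\RHom(B,A'_{o'}).
\end{align*}

We check the remaining conditions over $T$; the argument over $T'$ is identical. By (L) we may shrink $T$ so that
\begin{equation}\label{ext2}
\Ext^2(E_o,A_s)=\Ext^2(E_s,A_o)=0\qquad\text{for all }s.
\end{equation}
Then \ref{s1} follows from \eqref{membership} and Lemma \ref{seed properties}(1). For general $(s,t)$, Lemma \ref{seed properties}(3) gives $\Ext^2(A_t,A_s)=\Ext^2(E_s,E_t)=0$. Together with \eqref{ext2}, this yields $\Ext^2(G_t,A_s)=0$ by \eqref{new left} and $\Ext^2(E_s,G_t)=0$ by \eqref{new right}. These are the conditions (L) and (R) for the new triangles, so (1) is proved.

For (2), take a right seed with constant terms $A$ and $A'$. In place of \eqref{doubled}, form
\[
A\to\cG\to\cB\oplus B_o,\qquad\qquad A'\to\cG'\to\cB'\oplus B'_{o'}.
\]
The original triangles now map into these, and the determinant of the kernel is again $\Delta$. The octahedral axiom gives triangles $E_o\to\cG\to\cB$ and $\cE\to\cG\to B_o$, together with their primed versions. The divisors in \ref{s4} are $\dv\Delta$ and $\dv(\Delta/K)$ respectively. Condition \ref{s2} follows from $\RHom(B_s,B'_{o'})=\RHom(B_o,B'_{s'})=0$. Condition \ref{s1} follows from $\Ext^2(B_s,E_o)=\Ext^2(B_o,E_s)=0$. The latter vanishing and Lemma \ref{seed properties}(3) also give $\Ext^2(B_s,G_t)=\Ext^2(G_t,E_s)=0$ for general $(s,t)$. We thus obtain a right seed and a left seed for $(a+b,b)$.
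\end{proof}

\subsection{Construction of the initial seeds}$ $

For each unit $u$, fix a family of nonsplit triangles
\[
A\to E_{A,B}\to B
\]
over a smooth dense affine open subset of $D^\circ(u,\zeta u)$. Choose a countable algebraically closed field $k\subset\C$ over which these families are defined. We take $k$ large enough that the surfaces $M(u)$, their universal families, the maps $\alpha$ and the isomorphisms induced by $\Se$ are also defined over it.

A complex point of a variety over $k$ is \emph{generic} if it lies in no proper closed subset defined over $k$. We write $k(A,B)$ for the field of definition of a point $(A,B)$.

\begin{lemma}\label{few maps}
Let $(A,B)$ be a generic point of $D(u,\zeta u)$, and put $E=E_{A,B}$.
\begin{enumerate}[label=(\arabic*)]
\item If $C\in M(\zeta u)$ is generic and not algebraic over $k(A,B)$, then $\Hom(E,C)=0$.
\item If $C\in M(u)$ is generic and not algebraic over $k(A,B)$, then $\Hom(C,E)=0$.
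\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (1) fails. Then $C$ lies on a positive-dimensional closed subvariety $\Gamma\subset M(\zeta u)$ such that $\Hom(E,C_1)\neq0$ for all $C_1\in\Gamma$. The cocone $A_1$ of a nonzero map $E\to C_1$ sits in a nonsplit triangle $C_1[-1]\to A_1\to E$. By Lemma \ref{stable extension} we have $A_1\in M(u)$, and
\begin{equation}\label{relation}
\alpha(A_1)+\alpha(C_1)=\alpha(A)+\alpha(B).
\end{equation}
In the cubic case this equation has only finitely many solutions, by Proposition \ref{surfaces}(1) and the genericity of $(A,B)$. This is a contradiction.

Consider the Enriques case. If $C_1\in\Gamma$ is not isomorphic to $B$, then $\Hom(B,C_1)=0$, and hence $\Hom(A,C_1)\neq0$. By Proposition \ref{unit theta}, $\Gamma$ is thus a component of the one-dimensional fiber of $W_u$ over $A$. In particular, $\Gamma$ is a curve defined over the algebraic closure $k'$ of $k(A)$.

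The point $B$ is generic over $k'$ on a curve $T$ in the fiber of $D(u,\zeta u)$ over $A$. We shrink $T$ so that $E_{A,B_1}$ is defined for all $B_1\in T$. Since $\Gamma$ is defined over $k'$, semicontinuity gives
\[
\Hom(E_{A,B_1},C_1)\neq0\qquad\text{for all }(B_1,C_1)\in T\times\Gamma.
\]
Let $\Sigma\subset M(u)$ be the set of cocones of all these nonzero maps. As in \eqref{relation},
\[
\alpha(\Sigma)=\alpha(A)+\alpha(T)-\alpha(\Gamma).
\]
Both $T$ and $\Gamma$ pass through generic points of $M(\zeta u)$, so $\alpha$ contracts neither of them by Lemma \ref{finite}. By \eqref{sum}, the set $\alpha(\Sigma)$ has dimension two. Hence $\Sigma$ is Zariski dense in $M(u)$.

Let $A_1\in\Sigma$ be the cocone of a map $E_{A,B_1}\to C_1$. If $C_2\in\Gamma$ differs from $C_1$, then $\Hom(C_1,C_2)=0$. So a nonzero map $E_{A,B_1}\to C_2$ restricts to a nonzero map on $A_1$. As $W_u$ is closed, we obtain $\Sigma\times\Gamma\subset W_u$, and then $M(u)\times\Gamma\subset W_u$. But $\Gamma$ contains the generic point $C$, so this contradicts Proposition \ref{unit theta}.

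The proof of (2) is obtained by reversing the arrows. The cone of a nonzero map $C_1\to E$ lies in $M(\zeta u)$, the curve $\Gamma$ is a component of the fiber of $W_u$ over $B$, and we move $A$ while keeping $B$ fixed.
\end{proof}

\begin{prop}\label{initial}
Every initial pair $(u,\zeta u)$ has a left seed and a right seed.
\end{prop}

\begin{proof}
Write $D=D(u,\zeta u)$ and $D'=D(\zeta u,\zeta^2u)$. We first construct a left seed. We choose objects $B\in M(\zeta u)$ and $B'\in M(\zeta^2u)$, and smooth curves $T\subset M(u)$ and $T'\subset M(\zeta u)$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The surface $T\times\{B\}\times T'\times\{B'\}$ lies in $D\times D'$ and contains a generic point of it.
\item The closure of $T'$ is not defined over $\overline{k(B)}$, and the closure of $T$ is not defined over $\overline{k(B')}$. This remains true if we adjoin to these two fields the fields of definition of the closures of $T$ and of $T'$, respectively, and take algebraic closures.
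\item The universal families $\cA$ over $T$ and $\cA'$ over $T'$ generate $J$.
\end{enumerate}

In the cubic case, take very ample linear systems on $M(u)$ and $M(\zeta u)$ defined over $k$. Choose $T$ and $T'$ in them so that $(T,B,T',B')$ is a generic point of the product of the four parameter spaces. Then (a) and (b) hold, and (c) follows from the Lefschetz theorem and Proposition \ref{surfaces}(1).

In the Enriques case, take a generic point $(A_0,B,A'_0,B')$ of $D\times D'$. Let $T$ be the smooth locus of the component through $A_0$ of the fiber of $D$ over $B$. Define $T'$ in the same way from $D'$. Then $T$ is defined over $\overline{k(B)}$, while $A'_0$ is generic in $M(\zeta u)$ over that field. This and the symmetric statement give (b). Property (c) follows from Lemma \ref{finite} and the simplicity of $J$.

After shrinking the curves, the families fixed above restrict to triangles $\cA\to\cE\to B$ and $\cA'\to\cE'\to B'$ which satisfy \ref{s1}. Recall that $D$ and $D'$ dominate their factors. By (a), for very general $(s,s')$ each of the pairs
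\[
(A_s,A'_{s'}),\qquad(B,B'),\qquad(A_s,B'),\qquad(B,A'_{s'})
\]
is therefore generic in its product of surfaces. By Proposition \ref{unit theta}, $\RHom$ vanishes for the first two pairs. By Lemma \ref{range}, the last two pairs satisfy \ref{s2}. Each of them depends on only one of $s$ and $s'$, so \ref{s2} holds everywhere after shrinking.

In the cubic case, (L) follows from Lemma \ref{range}. In the Enriques case, $\Ext^2(E_t,A_s)$ is dual to $\Hom(\tau A_s,E_t)$. This group vanishes for very general $(s,t)$ by Lemma \ref{few maps}(2), and hence for general $(s,t)$. The same holds over $T'$, so (L) is satisfied.

It remains to study $\cH(\cE,\cE')$. By (c) and Lemma \ref{essential}, the effective divisor $\Theta(\cA,\cA')$ is essential. Let $Y$ be any horizontal component of it, and let $(s,s')$ be a very general point of $Y$. We omit the subscripts $s$ and $s'$. We claim that
\begin{equation}\label{claim}
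\RHom(E,E')=0.
\end{equation}

As $Y$ is horizontal, $A$ is very general on $T$ and $A'$ is very general on $T'$. So $(A,B)$ and $(A',B')$ are generic points of $D$ and $D'$. Let $k_1$ be the algebraic closure of the field generated over $k(B)$ by the field of definition of the closure of $T$. If $A'$ were algebraic over $k(A,B)$, it would have transcendence degree at most one over $k_1$. The closure of $T'$ would then be defined over $k_1$, contrary to (b). In the same way, $A$ is not algebraic over $k(A',B')$.

We now apply Lemma \ref{few maps}(1) twice: to $E$ with $C=A'$, and to $E'$ with $C=\Se A[-1]\in M(\zeta^2u)$. Using Serre duality in the second case, we obtain
\[
\Hom(E,A')=0\qquad\text{and}\qquad\Ext^1(A,E')=0.
\]
Consider the exact sequence
\[
\Hom(A,E')\to\Hom(A,B')\to\Ext^1(A,A')\to\Ext^1(A,E')=0.
\]
The second term has dimension one. The third term is nonzero, since $(s,s')\in Y$. Hence the first map is zero.

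Let $f\colon E\to E'$ be a morphism. By what we just proved, the composite $E\to E'\to B'$ vanishes on $A$. It is then zero, because $\Hom(B,B')=0$. So $f$ factors through $A'$, and therefore $f=0$. Since $E$ and $E'$ are stable and their phases differ by $\delta$, this proves \eqref{claim}.

At least one component $Y$ exists, so $\cH(\cE,\cE')$ is generically acyclic and \ref{s3} holds. Moreover, \eqref{claim} shows that the effective divisors $\Theta(\cE,\cE')$ and $\Theta(\cA,\cA')$ have no common horizontal component. The negative part of their difference thus has the same horizontal part as $\Theta(\cA,\cA')$, so it is essential. This proves \ref{s4}, and we have a left seed.

For a right seed, we fix $A$ and $A'$, and let $B$ and $B'$ move on curves in $M(\zeta u)$ and $M(\zeta^2u)$ chosen by the same procedure. Conditions \ref{s1} and \ref{s2} hold as before. So do the vanishing of $\RHom(A,A')$ and the generic acyclicity of $\cH(\cB,\cB')$. Condition (R) follows from Lemma \ref{range} in the cubic case. In the Enriques case it follows from Lemma \ref{few maps}(1), since $\Ext^2(B_s,E_t)$ is dual to $\Hom(E_t,\tau B_s)$.

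The divisor $\Theta(\cB,\cB')$ is essential by Lemma \ref{essential}. Take a very general point of any horizontal component of it. We apply Lemma \ref{few maps}(2) to $E'$ with $C=B$, and to $E$ with $C=\Se^{-1}B'[1]$. This gives
\[
\Hom(B,E')=0\qquad\text{and}\qquad\Ext^1(E,B')=0.
\]
The one-dimensional space $\Hom(A,B')$ therefore maps onto the nonzero space $\Ext^1(B,B')$. Hence the restriction $\Hom(E,B')\to\Hom(A,B')$ is zero. For any $f\colon E\to E'$, the restriction of $f$ to $A$ then factors through $A'$, and so it vanishes. Thus $f$ factors through $B$, and $f=0$. Conditions \ref{s3} and \ref{s4} follow as for the left seed.
\end{proof}

Propositions \ref{mutation} and \ref{initial} prove Proposition \ref{key}, by induction on the number of moves leading to a Farey pair. Theorem \ref{main}, Theorem \ref{main intro} and Corollary \ref{theta intro} follow.

\end{document}
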